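\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\dabs}{d_{\rm abs}(K_q)}
\newcommand{\res}{\operatorname{res}}

\title{Clique Decompositions in Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Delcourt, Kelly, and Postle on $K_q$-packings of $G(n,p)$ with linear leave, $K_q$-decompositions of the random regular graph $G_{n,d}$, and fractional $K_q$-decompositions of $G(n,p)$. The original proof rests on the omni-absorber theorem of Delcourt and Postle. We replace that theorem by an explicit construction, and we assume no prior result on designs or absorbers. The proof works whenever $p$, or $d/n$, is at least $n^{-1/q+\beta}$ for a fixed $\beta>0$. This is the original range for $q=3$ and a larger one for $q\ge4$. The leave we obtain is optimal up to an additive $O(p^{-1}\log n)$.
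\end{abstract}

\section{Introduction}

A \emph{$K_q$-packing} of a graph $G$ is a set of edge-disjoint copies of $K_q$ in $G$. The uncovered edges form its \emph{leave}, and a packing with empty leave is a \emph{$K_q$-decomposition}. A \emph{fractional $K_q$-decomposition} gives nonnegative weights to the copies of $K_q$ so that every edge receives total weight $1$. A graph with a $K_q$-decomposition is \emph{$K_q$-divisible}: its degrees are multiples of $q-1$ and its number of edges is a multiple of $\binom q2$.

Wilson~\cite{Wilson} showed that divisibility is sufficient for large complete graphs. The hypergraph analogue, the Existence Conjecture, was proved by Keevash~\cite{K14}, and later by Glock, K\"uhn, Lo, and Osthus~\cite{GKLO} and by Delcourt and Postle~\cite{DP} with other forms of absorption. Shorter arguments have since appeared~\cite{DKPabs,K24}, but they do not address the densities considered here.

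\subsection{Clique Packings and Decompositions of Random Graphs}

Yuster~\cite{Yuster} conjectured that, once every edge is likely to lie in a triangle, $G(n,p)$ asymptotically almost surely (a.a.s.) has a triangle packing with linear leave, and the random $d$-regular graph $G_{n,d}$ a.a.s.\ has a triangle decomposition if it is divisible. He asked the same about $K_q$, where the corresponding density is $n^{-2/(q+1)}$ up to a logarithmic factor.

To our knowledge, the best results are those of Delcourt, Kelly, and Postle~\cite{DKP}. They obtained a leave of at most $(q-2)n+O(1)$ edges in $G(n,p)$, a decomposition of $G_{n,d}$, and a fractional decomposition of $G(n,p)$. They require density at least $n^{-1/3+\beta}$ for $q=3$ and $n^{-1/(q+0.5)+\beta}$ for $q\ge4$. The fractional problem has since been taken further by Mahabaduge and Simkin~\cite{MS}, Joos and Smith~\cite{JS}, and Tran~\cite{Tran}, who found the order of the threshold. We know of no other proof of the two integral results.

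We give a much shorter proof of all three results, in the following form.

\begin{thm}\label{thm:gnp}
Let $q\ge3$ and $\beta>0$. If $p\ge n^{-1/q+\beta}$, then a.a.s.\ $G(n,p)$ has a $K_q$-packing whose leave has at most $(q-2)n/2+o(n)$ edges, and it has a fractional $K_q$-decomposition.
\end{thm}

\begin{thm}\label{thm:gnd}
Let $q\ge3$ and $\beta>0$. If $d\ge n^{1-1/q+\beta}$, $(q-1)\mid d$, and $q\mid dn$, then a.a.s.\ $G_{n,d}$ has a $K_q$-decomposition.
\end{thm}

\subsection{Absorber Density Thresholds}

The general theorems of~\cite{DKP} are stated in terms of the sparsest possible absorbers. We prove them in that generality.

\begin{definition}
A \emph{rooted graph} is a pair $(H,R)$ where $R$ is an independent set of $H$. Its \emph{rooted $2$-density} $m_2(H,R)$ is the least $r\ge0$ such that every subgraph $U\subseteq H$ with $v(U)\ge2$ satisfies
\begin{equation}\label{eq:density}
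e(U)\le r\,|V(U)\setminus R|\qquad\text{and}\qquad e(U)-1\le r\,(v(U)-2).
\end{equation}
An \emph{absorber} for a $K_q$-divisible graph $L$ is a rooted graph $(A,V(L))$ such that $A$ and $A\cup L$ both have $K_q$-decompositions. We write $\dabs$ for the infimum of those $r$ for which every $K_q$-divisible graph has an absorber of rooted $2$-density at most $r$.
\end{definition}

Let $\res(v)\in\{0,\dots,q-2\}$ be the residue of $d_G(v)$ modulo $q-1$. The leave of any $K_q$-packing of $G$ has at least $\frac12\sum_v\res(v)$ edges.

\begin{thm}\label{thm:main}
Let $q\ge3$, $\beta>0$, and $a:=\max\{\dabs,\frac{q+1}2\}$. Suppose that $p\ge n^{-1/a+\beta}$ and $d\ge n^{1-1/a+\beta}$. Then a.a.s.
\begin{enumerate}[(i)]
\item $G(n,p)$ has a $K_q$-packing whose leave has at most $\frac12\sum_v\res(v)+O(p^{-1}\log n)$ edges;
\item $G_{n,d}$ has a $K_q$-decomposition, provided that $(q-1)\mid d$ and $q\mid dn$;
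\item $G(n,p)$ has a fractional $K_q$-decomposition.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dabs}
For every $q\ge3$ we have $q-1\le\dabs\le q$.
\end{thm}

Theorems~\ref{thm:gnp} and~\ref{thm:gnd} follow from these two. The lower bound in Theorem~\ref{thm:dabs} is from~\cite{DKP}, and so is the upper bound for $q=3$. For $q\ge4$ that paper proves $\dabs\le q+0.5$ and conjectures that the true value is $q$.

\section{Proof Overview}

We keep the plan of~\cite{DKP}. We set aside a sparse random graph $X$ and find an \emph{omni-absorber} for it, that is, a graph $A$ such that $A\cup L$ has a decomposition for every divisible $L\subseteq X$. We then cover all edges outside $X\cup A$, using some edges of $X$, and absorb the rest of $X$. The savings come from four places.

\paragraph{The omni-absorber.}
In~\cite{DKP}, the graph $A$ is obtained by transferring to $G(n,p)$ the refined omni-absorber that is the main construction of~\cite{DP}. We build $A$ directly. The obstruction to divisibility is an element of a finite abelian group, which we call a \emph{charge}. We give an explicit list of triples of vertices along which the charges of the edges of $L$ can be moved to shorter and shorter pairs until they cancel. Small gadgets called \emph{registers} store the charges between moves. Each move then involves a divisible graph of bounded size, which gets a private absorber. The registers also repair divisibility, so no separate divisibility fixer is needed.

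Private absorbers, anti-edges, and the splitting of a leftover into bounded divisible pieces are ideas of~\cite{DP}, and registers play the part of the fake edges there. What we add is the list of triples, which does the splitting in one pass.

\paragraph{Embedding.}
We embed in two rounds, and the first round must not place a pair of vertices in many root sets of the second. In~\cite{DKP} this is arranged with a hypergraph of forbidden configurations. We instead observe that, averaged over the random graph, the embedding given by the Local Lemma is spread. Spreadness of the Local Lemma distribution is used for a different purpose in~\cite{DKPspread}.

\paragraph{Regularity boosting.}
As in~\cite{DKP}, we weight the cliques so that each edge has the right expected weight, following the Boost Lemma of~\cite{GKLO}. In place of edge-gadgets we use one formula, an approximate inverse of the inclusion matrix of pairs and $q$-sets (compare~\cite{GJ}).

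\paragraph{Sparse absorbers.}
One construction handles every $q$ and every divisible graph. It needs neither a previously constructed absorber nor a separate argument for triangles.

\subsection{Outline of Paper}
Section~\ref{s:prelim} states the outside results we use. Section~\ref{s:embed} proves the embedding theorem, Section~\ref{s:omni} builds the omni-absorber, and Section~\ref{s:boost} carries out the boosting. We prove Theorem~\ref{thm:main} in Section~\ref{s:main}. Section~\ref{s:sparse} proves Theorem~\ref{thm:dabs} and uses no random graphs.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Definitions}

Fix $q\ge3$ and $\beta\in(0,1)$. Implied constants may depend on both, and $n$ is always large. The words \emph{clique}, \emph{packing}, \emph{decomposable}, and \emph{divisible} refer to $K_q$. We identify graphs with their edge sets, take $V(K_n)=[n]$, and write $G_\rho$ for the random subgraph of $G$ that keeps each edge independently with probability $\rho$. Put
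\[
k:=\binom q2-1,\qquad M:=q(q-1),\qquad D(\rho):=\binom{n-2}{q-2}\rho^{k}.
\]

By Theorem~\ref{thm:dabs}, $a=\dabs\ge q-1\ge2$. So if $n^{-1/a+\beta}\le p\le 1$, then $np^a\ge n^{2\beta}$. Fix $r>a$ so close to $a$ that $np^r\ge n^{3\beta/2}$ for all such $p$. Call a probability $\rho$ \emph{admissible} if
\[
n\rho^r\ge n^\beta .
\]
Thus $\gamma p$ is admissible for each constant $\gamma\in(0,1]$. Since $r>\frac{q+1}{2}\ge2$, an admissible $\rho$ satisfies $n\rho^2\ge n^\beta$ and $D(\rho)=\Omega(n^\beta)$. By the Chernoff bound, a.a.s.\ $\Delta(G(n,\rho))\le2\rho n$.

An \emph{anti-edge} on a pair $e$ is obtained from a clique on $e$ and $q-2$ new vertices by deleting $e$.

\begin{fact}\label{fact:degen}
If the non-roots of $(H,R)$ can be ordered so that each has at most $t$ neighbors among the roots and the earlier vertices, then $m_2(H,R)\le t$.
\end{fact}
Indeed, list the roots first. In any subgraph, a root has no earlier neighbor, the first two vertices span at most one edge, and every vertex has at most $t$ earlier neighbors.

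\subsection{Matchings and Couplings}

We use the nibble in the following form.

\begin{thm}[Ehard, Glock, and Joos~{\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $\delta\in(0,1)$, $u\ge2$, and $\xi:=\delta/(50u^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be a $u$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\xi^2})$ edges. Given at most $\exp(\Delta^{\xi^2})$ functions $\omega:E(\cH)\to\mathbb R_{\ge0}$, each with $\omega(\cH)\ge\Delta^{1+\delta}\max\omega$, there is a matching $\mathcal M$ with $\omega(\mathcal M)=(1\pm\Delta^{-\xi})\,\omega(\cH)/\Delta$ for all of them. Here $\omega$ of a set of edges denotes the sum of its values.
\end{thm}

For $G_{n,d}$ we use the sandwich theorem, as was done in~\cite{DKP}.

\begin{thm}[Gao, Isaev, and McKay~\cite{GIM}; see also~\cite{BIM}]\label{thm:sandwich}
If $d/\log^4n\to\infty$ and $dn$ is even, then there are $p_*,p^*=(1+o(1))d/n$ and a coupling in which a.a.s.\ $G(n,p_*)\subseteq G_{n,d}\subseteq G(n,p^*)$.
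\end{thm}

We also need the Lov\'asz Local Lemma with its usual bound on conditional probabilities (see~\cite{HSS}). Consider finitely many bad events determined by independent variables, and write $B\sim E$ if $B$ is a bad event that shares a variable with the event $E$. Suppose that numbers $x_B\in[0,1)$ satisfy $\Prb[B]\le x_B\prod_{B'\sim B,\,B'\ne B}(1-x_{B'})$ for all bad $B$. Then with positive probability no bad event occurs, and conditioning on this multiplies $\Prb[E]$ by at most $\prod_{B\sim E}(1-x_B)^{-1}$.

\begin{lem}\label{lem:LLL}
Let $F_i$ $(i\in I)$ be finitely many independent random objects, each determining a set of at most $u$ edges. Suppose that $\sum_i\Prb[e\in F_i]\le1/(8u)$ for every edge $e$. Then the $F_i$ are pairwise edge-disjoint with positive probability. Conditioning on this multiplies the probability of any event determined by $t$ of them by at most $2^t$.
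\end{lem}
\begin{proof}
Let $B_{ij}$ be the event that $F_i$ and $F_j$ share an edge, and put $x_{ij}:=2\Prb[B_{ij}]$. For each $i$ we have $\sum_{j\ne i}\Prb[B_{ij}]\le1/8$, so $\prod_{j\ne i}(1-x_{ij})\ge3/4$. Since $(3/4)^2\ge1/2$, the Local Lemma applies.
\end{proof}

\subsection{Kim--Vu Concentration}

\begin{thm}[Kim and Vu~\cite{KV}]
For each $u$ there is $C_u$ with the following property. Let $Z$ be a multilinear polynomial of degree at most $u$, with nonnegative coefficients, in $N$ independent $\{0,1\}$-valued variables. Let $E'$ be the largest expectation of a partial derivative of $Z$ of positive order, and let $E:=\max\{\E Z,E'\}$. Then for $\lambda>1$,
\[
\Prb\big[|Z-\E Z|>C_u\lambda^u\sqrt{EE'}\big]\le C_uN^{u-1}e^{-\lambda}.
\]
\end{thm}

Our variables are always indicators of edges, and $u$ is bounded. Taking $\lambda=\log^2n$, we get:
\begin{equation}\label{eq:KV}
\text{if }\E Z=O(1)\text{ and }E'=O(n^{-\beta}\log^2n),\text{ then }\Prb\big[|Z-\E Z|>n^{-\beta/3}\big]=n^{-\omega(1)}.
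\end{equation}

\begin{lem}\label{lem:count}
Let $\rho$ be admissible, let $J\subseteq S\subseteq K_n$ with $\Delta(S)\le\rho n$, and let $W:=J\cup(K_n\setminus S)_\rho$. Let $w:\binom{[n]}q\to[0,2]$ vanish on all sets that span two or more edges of $S$. For $T\subseteq[n]$, let $Z_T$ be the total weight of the $q$-sets $Q\supseteq T$ with $\binom Q2\setminus\binom T2\subseteq W$. Then a.a.s.\ $|Z_T-\E Z_T|\le n^{-\beta/3}D(\rho)$ for all pairs $T$, and $Z_T\le n^{-\beta/4}D(\rho)$ for all triples $T$.
\end{lem}
\begin{proof}
Let $2\le v:=|T|\le q$. A set $Q\supseteq T$ of positive weight that spans an edge of $S$ not inside $T$ needs one random edge fewer than the others, but there are only $O(\rho n^{q-v})$ such sets. Hence $\E Z_T=O\big(n^{q-v}\rho^{\binom q2-\binom v2}\big)$. As $\binom v2-1=(v-2)\frac{v+1}2\le r(v-2)$, this gives
\[
\E Z_T/D(\rho)=O\big((n\rho^r)^{2-v}\big)=O\big(n^{-\beta(v-2)}\big).
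\]
A nonzero derivative of $Z_T$ with respect to a nonempty edge set $U$ is at most $Z_{T\cup V(U)}$, and $|T\cup V(U)|\ge3$. So~\eqref{eq:KV} applies to $Z_T/D(\rho)$.
\end{proof}

Taking $S=\emptyset$ and $w\equiv1$, we see that a.a.s.
\begin{equation}\label{eq:counts}
\begin{gathered}
\text{every pair $e$ lies in $(1+o(1))D(\rho)$ cliques of $G(n,\rho)+e$, and}\\
\text{every two edges lie together in at most $n^{-\beta/4}D(\rho)$ cliques of $G(n,\rho)$.}
\end{gathered}
\end{equation}

\section{A Spread Embedding Theorem}\label{s:embed}

\begin{thm}\label{thm:embed}
For every $h$ there is $c>0$ such that the following holds. Let $\rho$ be admissible and let $S\subseteq K_n$ with $\Delta(S)\le cn$. Let $(H_i,R_i)$, $i\in I$, be rooted graphs with $v(H_i)\le h$, $m_2(H_i,R_i)\le r$, and $\emptyset\ne R_i\subseteq[n]$, whose non-roots are all distinct. Suppose that every vertex lies in at most $c\rho n$ of the sets $R_i$, and every pair lies in at most $\log^2n$ of them. Then a random procedure a.a.s.\ finds edge-disjoint embeddings $\phi_i$ of the $H_i$ in $G:=(K_n\setminus S)_\rho$ that fix the roots.

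Moreover, if images are prescribed for $t$ distinct non-roots, then the procedure succeeds with these images with probability at most $(8/n)^t$. This probability is over both $G$ and the procedure.
\end{thm}
\begin{proof}
Implied constants in this proof depend only on $h$. Let $b_i:=v(H_i)-|R_i|$, and let $\Phi_i$ be the set of embeddings of $H_i$ in $K_n\setminus S$ that fix $R_i$ pointwise. For small $c$ we have $|\Phi_i|\ge n^{b_i}/2$. For a nonempty set $U$ of edges, let $\nu_i(U)$ be the proportion of $\phi\in\Phi_i$ with $U\subseteq\phi(H_i)$. Then $\nu_i(U)=O(n^{-|V(U)\setminus R_i|})$, and $\nu_i(U)=0$ unless $v(U)\le h$ and $U$ satisfies~\eqref{eq:density} with $R=R_i$. Therefore
\begin{equation}\label{eq:one}
\nu_i(U)\rho^{-|U|}=O(n^{-\beta}).
\end{equation}
If $v(U)\le h$, the numbers of $i$ for which $|R_i\cap V(U)|$ is $0$, is $1$, and is at least $2$ are $O(c\rho n^2)$, $O(c\rho n)$, and $O(\log^2n)$, respectively. Using~\eqref{eq:one} for the last class, we get
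\begin{equation}\label{eq:all}
\sum_i\nu_i(U)\rho^{-|U|}=O\big(c\rho^{1-|U|}n^{2-v(U)}\big)+O(n^{-\beta}\log^2n).
\end{equation}
For $|U|=1$, this is $O(c)+o(1)$. For $|U|\ge2$, the second inequality of~\eqref{eq:density} shows that the sum is $O(n^{-\beta}\log^2n)$.

Give each $\phi\in\Phi_i$ the weight $|\Phi_i|^{-1}\rho^{-e(H_i)}$. Let $Z_i$ be the total weight of the $\phi\in\Phi_i$ with $\phi(H_i)\subseteq G$. For a pair $e$, let $Z_e$ be the total weight, over all $i$, of the $\phi\in\Phi_i$ with $e\in\phi(H_i)\subseteq G+e$. Then $\E Z_i=1$, and the expected derivatives of $Z_i$ are the left sides of~\eqref{eq:one}. Likewise $\E Z_e$ is the left side of~\eqref{eq:all} for $U=\{e\}$, and the expected derivatives of $Z_e$ are left sides of~\eqref{eq:all} with $|U|\ge2$. By~\eqref{eq:KV}, if $c$ is small, then a.a.s.\ $Z_i\ge1/2$ for all $i$ and $Z_e\le1/(16h^2)$ for all $e$.

Given such a $G$, choose each $\phi_i$ independently and uniformly among the members of $\Phi_i$ with image in $G$. Each is chosen with probability at most twice its weight, so $\sum_i\Prb[e\in\phi_i(H_i)]\le1/(8h^2)$ for every $e$. By Lemma~\ref{lem:LLL}, we may condition on the images being edge-disjoint. This is the procedure.

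Now fix $I'\subseteq I$ and $\psi_i\in\Phi_i$ for $i\in I'$. Given $G$, the procedure returns all of these with probability at most $\prod_{i\in I'}4|\Phi_i|^{-1}\rho^{-e(H_i)}$. It can only do so if their images are edge-disjoint and lie in $G$, and this has probability at most $\prod_{i\in I'}\rho^{e(H_i)}$. So the overall probability is at most $\prod_{i\in I'}8n^{-b_i}$. Finally, let $I'$ index the at most $t$ graphs that contain a prescribed vertex, and sum over the at most $n^{-t}\prod_{i\in I'}n^{b_i}$ choices of the $\psi_i$ that obey the prescription.
\end{proof}

\section{An Explicit Random Omni-Absorber}\label{s:omni}

\begin{thm}\label{thm:omni}
There is a constant $C\ge 1$ such that the following holds. If $\rho\le1/C$ is admissible and $X\sim G(n,\rho)$, then a.a.s.\ $(K_n\setminus X)_{C\rho}$ contains a graph $A$ with these properties for every $L\subseteq X$.
\begin{enumerate}[(a)]
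\item If $L$ is divisible, then $A\cup L$ is decomposable.
\item If $b$ vertices have degree in $L$ not divisible by $q-1$, then $A\cup L$ has a packing whose leave has $O(b+1)$ edges.
\item $A\cup L$ has a fractional decomposition.
\end{enumerate}
\end{thm}

\subsection{Charges and Registers}

The \emph{charge} of a graph $H\subseteq K_n$ is
\[
\partial H:=\big((d_H(v))_{v\in[n]},\,e(H)\big)\in\mathbb Z_{q-1}^{\,n}\times\mathbb Z_{\binom q2}.
\]
Charge is additive over edge-disjoint unions, and $H$ is divisible exactly when $\partial H=0$. For $V\subseteq[n]$, let $\Lambda_V$ be the group of all $((d_v),z)$ such that $d_v=0$ for $v\notin V$ and $\sum_vd_v\equiv2z\pmod{q-1}$. For any tree $P\subseteq K_n$ with at least one edge,
\begin{equation}\label{eq:tree}
\Lambda_{V(P)}=\sum_{e\in P}\Lambda_e .
\end{equation}
To see this, clear the coordinate of a leaf by subtracting a multiple of the charge of its edge, and use induction.

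\begin{definition}
A \emph{register} on a pair $uv$ consists of a new vertex $x$ and $M$ anti-edges on each of $uv$, $ux$, and $vx$. Its roots are $u$ and $v$.
\end{definition}

By Fact~\ref{fact:degen}, a register has rooted $2$-density at most $q-1<r$.

\begin{lem}\label{lem:register}
A register on $uv$ embedded in $K_n$ is divisible, and every element of $\Lambda_{uv}$ is the charge of one of its subgraphs.
\end{lem}
\begin{proof}
An anti-edge on $f$ has charge $-\partial f$, and $M\,\partial f=0$. So the register is divisible, and its subgraphs realize all integer combinations of $\partial(uv)$, $\partial(ux)$, and $\partial(vx)$. The element of $\Lambda_{uv}$ with coordinates $d_u,d_v,z$ equals $(d_u+d_v-z)\,\partial(uv)+(z-d_v)\,\partial(ux)+(z-d_u)\,\partial(vx)$.
\end{proof}

\subsection{Routing Charges along Triples}

Let $\rho\le1/2$ be admissible. Put $m:=\lceil1/\rho\rceil$ and $s:=n/m$, so that $2\le m\le s\le\rho n$. The \emph{length} of a pair $uv$ is $|u-v|$. A length $\ell<n$, or a pair of that length, is \emph{basic} if $\ell\le2s$ or $m\mid\ell$. There are at most $3s$ basic lengths.

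We split each length $\ell\ge2$ as a sum $\ell_1+\ell_2$ of two positive basic lengths, its \emph{parts}.
\begin{itemize}
\item If $\ell\le2s$, the parts are $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$.
\item If $\ell=jm>2s$ for an integer $j$, the parts are $\lfloor j/2\rfloor m$ and $\lceil j/2\rceil m$.
\item Otherwise, $\ell_2$ is the largest multiple of $m$ that is at most $(1-1/m)\ell$. Then $\ell_2\ge m$ and $\ell/m\le\ell_1<\ell/m+m\le2s$.
\end{itemize}
In the third case, $\ell_2$ confines $\ell$ to an interval of length at most $2m$, while $\ell_1$ confines $\ell$ to one residue class modulo $m$ in an interval of length $m^2$. So any given length is a part of $O(1)$ basic lengths and $O(m)$ other lengths.

For a pair $e=uv$ with $v-u=\ell\ge2$, put $T(e):=\{u,u+\ell_1,v\}$. Given $X\sim G(n,\rho)$, form a list $T_1,\dots,T_N$ as follows. First list $T(e)$ for every pair $e$ of length at least $2$ that is basic or belongs to $X$, in order of decreasing length of $e$. Then list $\{i,i+1,i+2\}$ for $i=1,\dots,n-2$. Every basic pair and every edge of $X$ lies in some $T_t$.

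\begin{lem}\label{lem:load}
A.a.s.\ every vertex lies in $T_t$ for $O(\rho n)$ indices $t$, and every pair lies in $T_t$ for $O(\log n)$ indices $t$.
\end{lem}
\begin{proof}
A vertex lies in $T(e)$ for at most three pairs $e$ of each length. Thus it lies in $T(e)$ for $O(s)$ basic pairs and at most $3n$ others. A pair lies in $T(e)$ for $O(1)$ basic pairs and $O(m)$ others. Each non-basic pair contributes to the list independently with probability $\rho$, and $m\rho\le2$. Apply the Chernoff bound.
\end{proof}

\begin{lem}\label{lem:route}
Give each pair $e$ a value $\lambda_e\in\Lambda_e$ so that the values sum to zero and $\lambda_e=0$ unless $e$ is basic or in $X$. Then all values can be made zero in $N$ steps, where step $t$ changes only the values of the three pairs in $T_t$, preserves their sum, and keeps each $\lambda_e$ in $\Lambda_e$.
\end{lem}
\begin{proof}
At the step for $T(e)$, use~\eqref{eq:tree} to write $\lambda_e$ as a sum of elements of $\Lambda_f$ and $\Lambda_{f'}$, where $f,f'$ are the other pairs in $T(e)$. Add these to $\lambda_f$ and $\lambda_{f'}$, and set $\lambda_e$ to zero. Both $f$ and $f'$ are basic and shorter than $e$. So after the first part of the list, only pairs of length $1$ can have nonzero values.

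At the step for $\{i,i+1,i+2\}$ in the second part, only the pairs $\{j,j+1\}$ with $j\ge i$ can have nonzero values. As the values sum to zero, $\lambda_{\{i,i+1\}}$ vanishes at the vertex $i$. It therefore lies in $\Lambda_{\{i+1,i+2\}}$, and we move it to that pair. In the end only $\{n-1,n\}$ remains, and its value is the total, which is zero.
\end{proof}

\subsection{Proof of the Omni-Absorber Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:omni}]
Let $K$ be a large constant and let $C:=2K^2$. Fix $X$ with $\Delta(X)\le2\rho n$ satisfying Lemma~\ref{lem:load}. We expose two further random graphs, with edge probabilities $K\rho$ and $K^2\rho$. Their union may be coupled inside $(K_n\setminus X)_{C\rho}$.

\medskip\noindent\emph{Registers and cells.}
For each $t\in[N]$ and each pair $e\subset T_t$, take a register $Y_{t,e}$ on $e$. By Theorem~\ref{thm:embed} and Lemma~\ref{lem:load}, for large $K$ we can a.a.s.\ embed all of them edge-disjointly in $(K_n\setminus X)_{K\rho}$. Let $S_1$ be the union of this random graph with $X$. A.a.s.\ $\Delta(S_1)\le4K\rho n\le2n/K$.

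The \emph{predecessor} of $Y_{t,e}$ is $Y_{t',e}$, where $t'<t$ is largest with $e\subset T_{t'}$. If there is no such $t'$, the predecessor is $X\cap\{e\}$. The \emph{cell} $\cC_t$ is the union of the three registers $Y_{t,e}$ and their predecessors. A cell has $O(1)$ vertices and at most six registers, and each register belongs to at most two cells. As the registers are edge-disjoint and have no isolated vertices, each vertex lies in at most $2\Delta(S_1)\le8K\rho n$ cells.

We claim that a.a.s.\ each pair $xy$ lies in the vertex sets of $O(\log n)$ cells. By Lemma~\ref{lem:load}, we may ignore cells with $x,y\in T_t$. Any other cell $\cC_t$ that contains $x$ and $y$ has a \emph{witness} of one of two kinds:
\begin{itemize}
\item one of $x,y$ lies in $T_t$, and a specified non-root of a register of $\cC_t$ is mapped to the other;
\item two specified non-roots of registers of $\cC_t$ are mapped to $x$ and $y$.
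\end{itemize}
Over all $t$, there are $O(\rho n)$ possible witnesses of the first kind and $O(\rho n^2)$ of the second. Giving them weights $8/n$ and $(8/n)^2$, their total weight is at most a constant $\kappa$. A cell shares registers with at most six others. So if $7j$ cells have witnesses, then $j$ witnesses with disjoint sets of non-roots occur together. By the last part of Theorem~\ref{thm:embed}, this has probability at most $\kappa^j/j!$. Taking $j=\lceil\log n\rceil$ and a union bound over $xy$ proves the claim.

\medskip\noindent\emph{Private absorbers.}
For each $t$ and each nonempty divisible $H\subseteq\cC_t$, take an absorber $A_{t,H}$ for $H$ of rooted $2$-density at most $r$. These exist since $r>\dabs$. Only finitely many isomorphism types of $H$ occur, so we may take the absorbers to have order bounded independently of $K$ and $n$. Each vertex lies in $O(K\rho n)$ of their root sets, and each pair in $O(\log n)$. For large $K$, Theorem~\ref{thm:embed} a.a.s.\ embeds them edge-disjointly in $(K_n\setminus S_1)_{K^2\rho}$.

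Let $A$ be the union of all registers and all private absorbers.

\medskip\noindent\emph{Proof of (a) and (b).}
Let $L\subseteq X$. We first write $\partial L=\sum_e\mu_e$ with $\mu_e\in\Lambda_e$. If $L$ is divisible, take every $\mu_e$ to be zero. Otherwise, note that any two vertices are joined by a path of at most two basic pairs. So some tree of between $1$ and $2b+1$ basic pairs contains all $b$ vertices in (b). By~\eqref{eq:tree}, we may take $\mu_e=0$ outside this tree.

Apply Lemma~\ref{lem:route} to the values $\partial(L\cap\{e\})-\mu_e$, and let $\lambda_{t,e}$ be the value of $e$ after step $t$. By Lemma~\ref{lem:register}, choose $Y'_{t,e}\subseteq Y_{t,e}$ of charge $\lambda_{t,e}+\mu_e$, taking it empty if this charge is zero. Define $H_t\subseteq\cC_t$ by including, for each pair $e\subset T_t$,
\begin{itemize}
\item the graph $Y'_{t',e}$ if $Y_{t,e}$ has predecessor $Y_{t',e}$, and the graph $L\cap\{e\}$ otherwise; and
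\item the graph $Y_{t,e}\setminus Y'_{t,e}$.
\end{itemize}
The first graph has charge $\mu_e$ plus the value of $e$ before step $t$. The second has charge $-\mu_e$ minus the value of $e$ after step $t$. Step $t$ preserves the sum of its three values, so $H_t$ is divisible.

The graphs $H_t$ are edge-disjoint. They cover $L$ and all the registers, except for $Y'_{t,e}$ when $t$ is the last index with $e\subset T_t$. For that index $\lambda_{t,e}=0$, so the exception is empty unless $\mu_e\ne0$. Now decompose each nonempty $H_t$ together with $A_{t,H_t}$, and decompose every other private absorber alone. The leave lies in at most $2b+1$ registers, and it is empty if $L$ is divisible.

\medskip\noindent\emph{Proof of (c).}
As in~\cite{DKP}, we average integral decompositions. For each $e\in L$ choose a register $Y_{t,e}$, and let $N_e$ be the union of its $M$ anti-edges on $e$. The graphs $N_e$ and $Y_{t,e}\setminus N_e$, and all other registers, are divisible subgraphs of cells, so each has its own private absorber. Hence $A$ is the edge-disjoint union of a decomposable graph and the graphs $B_e:=N_e\cup A_{t,N_e}$ for $e\in L$.

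Give weight $1-1/M$ to a decomposition of $B_e$. Give weight $1/M$ to a decomposition of $A_{t,N_e}$ and to each of the $M$ cliques formed by $e$ and an anti-edge of $N_e$. The sum is a fractional decomposition of $B_e+e$.
\end{proof}

\section{Regularity Boosting}\label{s:boost}

In the next theorem, $S$ will be the part of the random graph exposed so far, and $J$ will be the edges of $S$ that still have to be covered.

\begin{thm}\label{thm:boost}
There is $\eps\in(0,1)$ such that the following holds. Let $\rho$ be admissible and let $J\subseteq S\subseteq K_n$ with $\Delta(S)\le\eps\rho n$. Then a.a.s.\ $W:=J\cup(K_n\setminus S)_\rho$ has a family of cliques in which every edge of $W$ lies in $(1/2+o(1))D(\rho)$ members.
\end{thm}
\begin{proof}
It suffices to find a weighting $w$ as in Lemma~\ref{lem:count} with $\E Z_e=D(\rho)$ for all $e\in J\cup(K_n\setminus S)$. Indeed, we then keep each clique $Q$ of $W$ independently with probability $w(Q)/2$, and apply that lemma and the Chernoff bound.

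Write $\Prb_e$ and $\E_e$ for probability and expectation over a uniformly random $q$-set $Q$ containing the pair $e$. Then
\begin{equation}\label{eq:dirty}
\Prb_e[Q\text{ spans an edge of }S\setminus\{e\}]=O(\eps\rho).
\end{equation}
Call a $q$-set \emph{clean} if it spans no edge of $S$. For $e\in J$, say that it has \emph{type $e$} if $e$ is the only edge of $S$ that it spans. Give the sets of type $e$ the weight $1/\Prb_e[Q\text{ has type }e]$, which lies in $[1,2]$ for small $\eps$. Give all remaining sets that are not clean the weight $0$. Then $\E Z_e=D(\rho)$ for $e\in J$. For $e\notin S$,
\[
\E Z_e/D(\rho)=\E_e[w\mathbf 1_{\rm clean}]+g(e),\qquad\text{where }g(e):=\rho^{-1}\E_e[w\mathbf 1_{\text{not clean}}]=O(\eps)
\]
by~\eqref{eq:dirty}. It remains to weight the clean sets.

Let $f$ be a real function on $K_n\setminus S$, extended by zero to $S$, and let $\|f\|$ be its supremum norm. Let $f_1(v)$ be the average of $f$ over the pairs containing $v$, and let $f_0$ be its average over all pairs. Define
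\[
\tilde f(Q):=\sum_{e\in\binom Q2}f(e)-(q-2)\sum_{v\in Q}f_1(v)+\binom{q-1}2f_0 .
\]
Up to errors of $O(\|f\|/n)$, the expectations under $\E_{xy}$ of the two sums are
\[
f(xy)+(q-2)\big(f_1(x)+f_1(y)\big)+\binom{q-2}2f_0\qquad\text{and}\qquad f_1(x)+f_1(y)+(q-2)f_0 .
\]
Since $\binom{q-2}2+\binom{q-1}2=(q-2)^2$, we get $\E_e\tilde f=f(e)+O(\|f\|/n)$.

Consider the linear map $\Psi$ on functions on $K_n\setminus S$ given by $(\Psi f)(e):=\E_e[\tilde f\,\mathbf 1_{\rm clean}]$. By~\eqref{eq:dirty} and the bound $\tilde f=O(\|f\|)$, we have $\|\Psi f-f\|\le\|f\|/2$ for small $\eps$. So $\Psi$ is invertible and its inverse has norm at most $2$. Choose $f$ with
\[
(\Psi f)(e)=1-\Prb_e[Q\text{ is clean}]-g(e)\qquad\text{for all }e\notin S.
\]
The right side is $O(\eps)$, so $\tilde f=O(\eps)$. For small $\eps$, the weights $w:=1+\tilde f$ on the clean sets lie in $[0,2]$, and they give $\E Z_e=D(\rho)$.
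\end{proof}

\section{Proofs of the Main Theorems}\label{s:main}

All three parts of Theorem~\ref{thm:main} come from the next lemma. We write $\alpha(\cdot)$ for the independence number.

\begin{lem}\label{lem:cover}
There is $\eta>0$ such that, if $p\ge n^{-1/a+\beta}$, then $G_0\sim G(n,p)$ a.a.s.\ contains graphs $X_2\subseteq X$ and $A\subseteq G_0\setminus X$ with the following properties.
\begin{enumerate}[(1)]
\item $A$ and $X$ satisfy (a)--(c) of Theorem~\ref{thm:omni}, and $\alpha(X_2)=O(p^{-1}\log n)$.
\item Let $G_0\subseteq G\subseteq K_n$, and suppose that each edge of $G_0$ lies in at most $\eta D(p)$ cliques of $G$ that are not cliques of $G_0$. Then $G$ has a packing with leave $A\cup L$ for some $L$ with $X_2\subseteq L\subseteq X$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D:=D(p)$. Take $C$ and $\eps$ from Theorems~\ref{thm:omni} and~\ref{thm:boost}, and put $\gamma:=\eps/(8C)$ and $\rho:=\gamma p$. We expose $G_0$ in three stages:
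\[
X\sim G(n,\rho),\qquad S:=X\cup(K_n\setminus X)_{C\rho},\qquad G_0:=S\cup(K_n\setminus S)_{p'} .
\]
Here $S\sim G(n,\sigma)$ with $\sigma\le2C\rho$, and $p':=(p-\sigma)/(1-\sigma)\in[p/2,p]$. Split $X$ uniformly at random into $X_1$ and $X_2$, so that each is distributed as $G(n,\rho/2)$. A.a.s.\ all of the following hold:
\begin{itemize}
\item $G_0$ and $X_1$ satisfy~\eqref{eq:counts}, with their respective edge probabilities;
\item $\alpha(X_2)=O(p^{-1}\log n)$, by the first moment method;
\item $\Delta(S)\le4C\rho n\le\eps p'n$, and $S\setminus X$ contains a graph $A$ as in Theorem~\ref{thm:omni}.
\end{itemize}
We choose $A$ before exposing the third stage. Theorem~\ref{thm:boost}, with $J:=S\setminus(X\cup A)$, then a.a.s.\ gives a family $\cH$ of cliques of $W:=G_0\setminus(X\cup A)$. The rest of the proof is deterministic.

\medskip\noindent\emph{Covering most of $W$.}
View $\cH$ as a $\binom q2$-uniform hypergraph whose vertices are the edges of $W$. Its maximum degree $\Delta$ is $\Theta(D)$, all its degrees are $(1-o(1))\Delta$, and its codegrees are at most $n^{-\beta/4}D$. Put $\delta:=\beta/(10q)$, so that $\Delta^\delta\le n^{\beta/10}$.

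For $e\in X_1$ and $f\in W$, let $c_e(f)$ be the number of cliques of $G_0$ containing both $e$ and $f$. By~\eqref{eq:counts}, $c_e(f)\le n^{-\beta/4}D$ and $c_e(W):=\sum_{f\in W}c_e(f)=O(D)$. For $Q\in\cH$, put $\omega_e(Q):=\sum_{f\in Q}c_e(f)$. Then $\omega_e(\cH)=(1-o(1))\Delta\,c_e(W)$, which exceeds $\Delta^{1+\delta}\max\omega_e$ whenever $c_e(W)\ge D/\log n$. Apply Theorem~\ref{thm:EGJ} to the functions $\omega_e$ for these $e$. We obtain a packing of $W$ that covers all but a $o(1)$ proportion of each such sum $c_e(W)$. Its leave $L_0\subseteq W$ therefore satisfies $c_e(L_0)=o(D)$ for every $e\in X_1$, since this is trivial when $c_e(W)<D/\log n$.

\medskip\noindent\emph{Covering the rest.}
Put $\theta:=\frac12(\gamma/2)^k$ and $\eta:=\theta/(16k)$, and let $G$ be as in (2). Each $f\in L_0\cup(G\setminus G_0)$ lies in at least $\theta D$ cliques of $X_1+f$. For each such $f$ independently, choose one of these uniformly at random, and let $F_f\subseteq X_1$ consist of its $k$ edges other than $f$. For every $e\in X_1$,
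\[
\sum_f\Prb[e\in F_f]\le\frac{c_e(L_0)+\eta D}{\theta D}\le\frac1{8k}.
\]
By Lemma~\ref{lem:LLL}, the sets $F_f$ can be chosen disjoint. Adding these cliques to the packing covers all of $G\setminus(X\cup A)$ and uses no edge of $A\cup X_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $A$ is divisible, by (a) with $L=\emptyset$. So in Lemma~\ref{lem:cover} we always have $\partial L=\partial G$.

(i) Apply the lemma with $G=G_0$. Let $F$ be a maximal subgraph of $X_2$ with $d_F(v)\le\res(v)$ for all $v$, and let $B$ be the set of vertices where the inequality is strict. By maximality, $X_2[B]\subseteq F$. Hence $X_2[B]$ has maximum degree less than $q$, and $|B|\le q\,\alpha(X_2)=O(p^{-1}\log n)$. Every vertex outside $B$ has degree divisible by $q-1$ in $L\setminus F$. By (b), $A\cup(L\setminus F)$ has a packing with a leave of $O(p^{-1}\log n)$ edges. Since $e(F)\le\frac12\sum_v\res(v)$, the result follows.

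(ii) After halving $\beta$, we may assume that $d\ge n^{1-1/a+2\beta}$. Theorem~\ref{thm:sandwich} couples $G\sim G_{n,d}$ with $G_0\sim G(n,p_*)$ and $G^*\sim G(n,p^*)$ so that a.a.s.\ $G_0\subseteq G\subseteq G^*$. We compare clique counts as in~\cite{DKP}. By~\eqref{eq:counts}, a.a.s.\ each edge of $G_0$ lies in $(1+o(1))D(p_*)$ cliques of $G_0$ and in $(1+o(1))D(p_*)$ cliques of $G^*$. It thus lies in $o(D(p_*))$ cliques of $G$ that are not in $G_0$, and Lemma~\ref{lem:cover} applies to $G$. The conditions on $d$ make $G$ divisible. So $L$ is divisible, and (a) completes the decomposition.

(iii) Apply the lemma with $G=G_0$, and then apply (c).
\end{proof}

\section{Sparse Absorber Constructions}\label{s:sparse}

We now prove Theorem~\ref{thm:dabs}. Two stars are \emph{twins} if they have distinct centers and the same set of $q-1$ leaves. We first construct a gadget that exchanges twins. The star transformers of~\cite{DKP} are the versions of this gadget in which the graph $\Gamma$ below is a cycle or $K_{q-1,q-1}$. We take $\Gamma$ to have large girth.

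\begin{lem}\label{lem:star}
Let $\eps>0$, and consider twins with centers $x,x'$ and leaf set $S$. There is a rooted graph $(T,R)$ with $R=S\cup\{x,x'\}$ such that
\begin{enumerate}[(1)]
\item the union of $T$ with either of the twins is decomposable;
\item $e(T[U\cup R])\le(q+\eps)|U|$ for every $U\subseteq V(T)\setminus R$; and
\item $T-R$ has maximum degree at most $2(q-2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $g:=q^2/\eps$. Erd\H os and Sachs~\cite{ES} proved that there are regular graphs of any given degree at least $2$ and arbitrarily large girth. Taking a bipartite double cover, we get a $(q-1)$-regular bipartite graph $\Gamma$ of girth greater than $g+q$. For $y\in V(\Gamma)$, let $E_y$ be the set of edges at $y$. Fix a vertex $y_0$ and identify $E_{y_0}$ with $S$. Let $T$ have vertex set $E(\Gamma)\cup\{x,x'\}$. Make $E_y$ complete for each $y\ne y_0$, and join $x$ and $x'$ to all of $E(\Gamma)\setminus S$. Then $R$ is independent and (3) holds.

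Take the cliques $E_y\cup\{x\}$ for $y$ in the side of $\Gamma$ that avoids $y_0$, and $E_y\cup\{x'\}$ for $y\ne y_0$ in the other side. They decompose the union of $T$ with the star at $x$. By symmetry, (1) holds.

Each element of $U$ has at most $2(q-2)$ neighbors in $U\cup S$, and fewer than $q^2$ edges of $T$ meet $S$. So $e(T[U\cup R])\le2|U|+(q-2)|U|+q^2$, which gives (2) when $|U|\ge g$. If $|U|<g$, then $U\cup S$ is a forest in $\Gamma$. Root its components, using $y_0$ for the one that contains $S$, and order its edges by depth, with $S$ first. Each edge meets earlier edges only at its end nearer the root, so it meets at most $q-2$ of them. Counting also $x$ and $x'$, we get $e(T[U\cup R])\le q|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dabs}]
Let $L$ be divisible and let $\eps>0$. We construct an absorber for $L$ of rooted $2$-density at most $q+\eps$. Following Barber, K\"uhn, Lo, and Osthus~\cite{BKLO}, we pass from $L$ to a union of cliques through a graph that depends only on $e(L)$.

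Let $L'$ be a vertex-disjoint union of $e(L)/\binom q2$ cliques on new vertices. Obtain $H$ from $L$, and $H'$ from $L'$, by replacing every edge with an anti-edge. Then $L\cup H$ and $L'\cup H'$ are decomposable, and all degrees in $H$ and $H'$ are multiples of $q-1$.

Match the anti-edges of $H$ with those of $H'$, and fix an isomorphism within each matched pair. This gives a bijection $uv\mapsto u'v'$ between the edges of $H$ and those of $H'$. Define a map $\pi$ from $V(H)\cup V(H')$ to a set of new vertices as follows. It sends all of $V(L)\cup V(L')$ to a single vertex. Every other vertex of $H$ is sent, together with its counterpart in $H'$, to a vertex of their own. Corresponding edges then satisfy $\pi(u)=\pi(u')\ne\pi(v)=\pi(v')$.

\medskip\noindent\emph{Wires.}
For each edge $uv$ of $H$, consider the five pairs
\[
P_0=\{u,v\},\quad P_1=\{\pi(u),v\},\quad P_2=\{\pi(u),\pi(v)\},\quad P_3=\{u',\pi(v)\},\quad P_4=\{u',v'\}.
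\]
Take a sequence of $4(q-2)$ new vertices, and join two of them if their positions differ by less than $q-2$. A \emph{window} is a set of $q-2$ consecutive vertices of the sequence. Split the sequence, in order, into four windows $C_1,\dots,C_4$, and join all of $C_j$ to the three vertices of $P_{j-1}\cup P_j$. These edges form the \emph{wire} of $uv$.

We move an anti-edge along the wire. Write $(P,C)$ for the anti-edge on the pair $P$ whose other vertices form the window $C$. Start at $(P_0,C_1)$. For $j=1,\dots,4$, first \emph{switch} from $(P_{j-1},C_j)$ to $(P_j,C_j)$. Then, if $j<4$, \emph{slide} the window one position at a time until reaching $(P_j,C_{j+1})$. Each move deletes one star and adds another, and each edge of the wire is present during exactly one interval of the process. So the wire has two partitions: into $(P_0,C_1)$ and the added stars, and into $(P_4,C_4)$ and the deleted stars.

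The stars deleted and added by one slide are twins. For $u\in V(H)$, consider the switches that replace $u$ by $\pi(u)$, over all wires. Together they delete a star at $u$ and add a star at $\pi(u)$ with the same $(q-2)d_H(u)$ leaves. As $q-1$ divides $d_H(u)$, these two stars split into pairs of twins. The same holds for the switches that replace $\pi(u')$ by a given $u'\in V(H')$. Thus the deleted edges and the added edges are partitioned into stars that are matched in pairs of twins. For each pair, attach a copy of the graph from Lemma~\ref{lem:star}, with new non-roots. Let $T^*$ be the union of all wires and all these copies.

In each wire, $(P_0,C_1)$ forms a clique with $uv$, and $(P_4,C_4)$ forms a clique with $u'v'$. The two partitions and Lemma~\ref{lem:star}(1) therefore show that $T^*\cup H$ and $T^*\cup H'$ are decomposable. Put $A:=H\cup T^*\cup H'\cup L'$. The set $V(L)$ is independent in $A$, and
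\[
A=(T^*\cup H)\cup(H'\cup L'),\qquad A\cup L=(L\cup H)\cup(T^*\cup H')\cup L'
\]
are edge-disjoint unions of decomposable graphs. So $A$ is an absorber for $L$.

\medskip\noindent\emph{Density.}
Let $A_0$ be the union of $H$, $L'$, $H'$, and the wires. Order its non-roots as follows: those of $H$, then $V(L')$, the rest of $H'$, the image of $\pi$, and the sequence of each wire. A vertex of such a sequence has at most $3+(q-3)=q$ earlier neighbors, and every other vertex has at most $q-1$. By Fact~\ref{fact:degen}, $m_2(A_0,V(L))\le q$.

Let $U\subseteq A$ have $v_0$ vertices in $A_0$ and $v_1$ other vertices, and put $v:=v_0+v_1\ge2$. By Lemma~\ref{lem:star}(2), $e(U)\le e(U\cap A_0)+(q+\eps)v_1$. This gives the first inequality of~\eqref{eq:density} with $q+\eps$ in place of $r$, and it gives the second when $v_0\ge2$. Suppose that $v_0\le1$. If $v\ge q$, then Lemma~\ref{lem:star}(3) gives $e(U)\le(q-2+v_0)v_1\le q(v-2)+1$. If $v<q$, then $e(U)\le\binom v2\le q(v-2)+1$. Hence $m_2(A,V(L))\le q+\eps$, and $\dabs\le q$.

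\medskip\noindent\emph{The lower bound.}
We repeat the argument of~\cite{DKP}. Let $A$ be an absorber for $L=K_{M,M}$, which is divisible and contains no clique. Fix decompositions of $A$ and $A\cup L$, and delete their common cliques from $A$ to obtain $A'$. Some non-root has positive degree in $A'$, because any clique covering an edge of $L$ contains a non-root and is not deleted. The degree of any such non-root is a multiple of $q-1$. It cannot equal $q-1$, since its closed neighborhood would then be a common clique. So all these degrees are at least $2(q-1)$, and $m_2(A,V(L))\ge q-1$.
\end{proof}

\section{Concluding Remarks and Further Directions}

Yuster's conjectures remain open. Our proof uses the inequality $r>\dabs$ only for the private absorbers, and by Theorem~\ref{thm:dabs} absorbers of bounded size cannot be embedded in this way below density $n^{-1/(q-1)}$. We have proved the upper bound in the conjecture $\dabs=q$ of~\cite{DKP}, but not the lower bound.

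Theorem~\ref{thm:main}(i) determines the smallest leave up to an additive $O(p^{-1}\log n)$. The question from~\cite{DKP} of whether the divisibility lower bound is a.a.s.\ attained exactly is not settled here.

\end{document}
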